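# Orientable real loci of prime Fano threefolds of genus 7, 8, 9 and 10

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list all closed orientable 3-manifolds that are real loci of non-singular real prime Fano threefolds of genus 7, 8, 9 or 10. Their components are connected sums of copies of $S^1\times S^2$ and five spherical space forms. In genus 9 we also find the deformation classes of the threefolds whose real locus is orientable or empty: there are nine.

> *… faire partout des dénombrements si entiers, et des revues si générales, que je fusse assuré de ne rien omettre.*
> René Descartes, *Discours de la méthode* (1637).

## 1. Introduction

### 1.1. Principal results

Comessatti showed that an orientable component of a real geometrically rational surface is a sphere or a torus. The corresponding problem for uniruled threefolds was taken up by J. Kollár [Ko]. For orientable real loci he reduced it to conic bundles, del Pezzo fibrations and Fano threefolds, and described the topology in the first two cases.

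The third case is understood only for a few families, even among non-singular threefolds. V. Krasnov treated cubics and intersections of two quadrics, and G. Kineider [Ki] recently treated the quintic del Pezzo threefold and several blow-ups. Among prime Fano threefolds, those with Picard group $\mathbb Z\cdot K_X$, the orientable real loci were found in genus 12 by Kollár and F.-O. Schreyer [KS]. A. Fanelli and F. Mangolte [FM] studied the number of real components and constructed an example of genus 9 with three of them. To our knowledge, no topological classification was available in genus 7, 8, 9 or 10.

We obtain the orientable classification for these four families, see Table 1 and Theorem 2.3.1. Together with [KS], this covers all prime Fano threefolds of genus at least 7.

**Table 1. Non-empty orientable real loci**

| genus | connected | disconnected |
|---|---|---|
| 7 | $S^3$ | none |
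| 8 | $\#_k(S^1\times S^2)$ with $0\le k\le5$; $\mathbb{RP}^3$; $S^3/O^*$ | $S^3\sqcup S^3$ |
| 9 | $\#_k(S^1\times S^2)$ with $0\le k\le2$; $S^3/Q_8$ | $S^3\sqcup S^3$; $S^3\sqcup S^3\sqcup S^3$; $S^3\sqcup(S^1\times S^2)$ |
| 10 | $S^3$; $L(3,1)$ | none |

Here $\#_0$ means $S^3$, while $Q_8$ and $O^*$ are the quaternion and binary octahedral subgroups of $SU(2)$.

### 1.2. Main tools

All four families consist of linear sections of homogeneous varieties. We compute the homology of their real loci by the duality that A. Agrachev introduced for intersections of quadrics [Ag], [AL]. Passing from homology to diffeomorphism type needs a separate argument.

In genus 7 and 10, orientability prevents the flop in Takeuchi's link centered at a conic from changing the real locus. This makes the fundamental group cyclic.

In genus 9, Mukai's correspondence with ruled surfaces over plane quartics bounds the number of deformation classes by nine. Explicit examples attain the bound.

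In genus 8, the threefold is given by a vector bundle on a cubic threefold $Y$. We degenerate the bundle to a sheaf singular along a conic without real points. The real locus is then a Dehn surgery on $Y_{\mathbb R}$ along the line residual to this conic. That line is identified by the classification of real cubics with a marked line due to S. Finashin and V. Kharlamov [FK]. Over $\mathbb C$, degenerations in genus 8 related to a cubic with a conic appear in [KuS].

### 1.3. Structure of the paper

Section 2 contains the common preliminaries and the statements. Section 3 treats genus 7 and 10, and Section 4 treats genus 9. Genus 8 occupies Sections 5 and 6. Section 7 contains two remarks.

### 1.4. Conventions

A real variety is a complex variety $X$ with an anti-holomorphic involution $\operatorname{conj}$, whose fixed set is $X_{\mathbb R}$. Homology is integral unless stated otherwise. We use geometrization to recognize closed 3-manifolds with finite fundamental group.

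Small real deformations preserve $X_{\mathbb R}$, so we may always assume that $X$ is general in its family. Conversely, a real linear section that is transversal at its real points has a non-singular perturbation with the same real locus. For examples, we therefore check transversality only over $\mathbb R$.

## 2. Mukai models over the reals

### 2.1. Real forms [Mu1], [Mu2], [BKM]

A prime Fano threefold $X$ of genus $g=7,8,9,10$ is cut out by a space $A$ of linear forms, of dimension $7,5,3,2$ respectively, on
$$\Sigma=OG_+(5,10),\quad G(2,6),\quad LG(3,6),\quad G_2/P\subset P(\mathfrak g_2).$$
The embedding is unique up to $\operatorname{Aut}\Sigma$, so a real structure on $X$ extends to $\Sigma$. If $X_{\mathbb R}\ne\varnothing$, then $\Sigma$ has real points and $A$ is a real vector space. For $g\neq8$ the form of $\Sigma$ is then split. For $g=8$ it is either split or *quaternionic*, with $\Sigma_{\mathbb R}=\mathbb{HP}^2$.

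Let $w\in H^1(\Sigma_{\mathbb R};\mathbb Z/2)$ be the class of $\mathcal O(1)$. Since $-K_X=\mathcal O(1)$, we have $w_1(X_{\mathbb R})=w|_{X_{\mathbb R}}$. The value of $w^k$ on the real part of a real algebraic $k$-cycle is the degree of the cycle modulo 2. In particular, a real 1-cycle of odd degree on $X$ makes $X_{\mathbb R}$ non-orientable.

### 2.2. Duality

Let $P$ be a closed oriented $n$-manifold, and let $A$ be a finite-dimensional space of smooth functions on $P$ with transversal common zero set $M$. Let $S(A)$ be the unit sphere of $A$. For a small $\eta>0$, put
$$K=\{(x,a)\in P\times S(A)\mid a(x)\ge\eta\}.$$
We write $H^*(P,K)$ for the relative cohomology of the projection $K\to P$.

**2.2.1. Lemma** (cf. [AL]). *We have $H_i(M)\cong H^{n-i}(P,K)$. If $0$ is a regular value of every $a\in S(A)$, then $K\to S(A)$ is a fiber bundle whose fiber is homotopy equivalent to $\{a>0\}$.*

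*Proof.* The image of $K$ in $P$ is the complement of a tubular neighborhood of $M$. The fibers over it are spherical caps, which contract to their centers. Poincaré–Lefschetz duality gives the first claim, and Ehresmann's theorem gives the second. ∎

### 2.3. Statements

**2.3.1. Theorem.** *A non-empty closed orientable 3-manifold is the real locus of a non-singular real prime Fano threefold of genus $g\in\{7,8,9,10\}$ if and only if it appears in row $g$ of Table 1.*

**2.3.2. Theorem.** *Real prime Fano threefolds of genus 9 with orientable or empty real locus form nine deformation classes. The sphere $S^3$ corresponds to two of them. The empty set and each of the six other manifolds in row 9 correspond to one.*

## 3. Genus 7 and genus 10

### 3.1. The link centered at a conic [Ta], [Pr, Theorem 9.3]

Let $g=7$ or $10$, and let $C\subset X$ be a general conic. Denote by $H$ and $E$ the hyperplane and exceptional classes on the blow-up $\tilde X$ of $C$. Flopping the curves contracted by $|H-E|$ gives a threefold $Z$ of the following kind.

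1. For $g=7$, the system $|2H-3E|$ presents $Z$ as the blow-up of a non-singular quadric $Q$ along a non-singular curve, with exceptional class $5H-8E$.
2. For $g=10$, the system $|H-2E|$ is a conic bundle $Z\to P^2$ with quartic discriminant.

If $X_{\mathbb R}\neq\varnothing$, we can choose $C$ real. Indeed, conics on $X$ form a non-singular irreducible surface [KPS], and this surface has real points. For $g=7$ it is the symmetric square of a real curve, the orthogonal section of the spinor variety. For $g=10$ a general point lies on 9 conics [Ta], an odd number, as observed in [FM].

**3.1.1. Lemma.** *If $C$ is real and $X_{\mathbb R}$ is orientable, then $\tilde X\dashrightarrow Z$ is an isomorphism near the real loci.*

*Proof.* A plane with finite intersection with $\Sigma$ meets it in at most three points. For $g=7$ this is [Mu2, Proposition 1.16]. For $g=10$, the variety $\Sigma$ is a linear section of $G(2,7)$. Four coplanar points of $G(2,7)$ either lie in some $G(2,4)$ or include two points joined by a line of the Grassmannian. In both cases their plane meets $G(2,7)$ in a curve.

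The system $|H-E|$ is the projection from the plane of $C$. A connected component of the flopping locus therefore comes from a curve that lies in a 3-space together with $C$. By the preceding paragraph, this curve is a single line. If it is contracted to a real point, it is real. But $X$ has no real lines, so the flop takes place over non-real points. ∎

**3.1.2. Proposition.** *If $g=7$ or $10$ and $X_{\mathbb R}$ is orientable, then every component of $X_{\mathbb R}$ has cyclic fundamental group. For $g=7$ there is at most one component.*

*Proof.* The map $Z_{\mathbb R}=\tilde X_{\mathbb R}\to X_{\mathbb R}$ is onto and has connected fibers, so it suffices to treat $Z_{\mathbb R}$. The real line bundle defined by $H$ is trivial on $Z_{\mathbb R}$.

For $g=7$, an exceptional fiber of $Z\to Q$ has odd $H$-degree, so it cannot be real. Hence $Z_{\mathbb R}=Q_{\mathbb R}$, which is empty, $S^3$, or an $S^2$-bundle over $S^1$.

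For $g=10$, a small $C^\infty$-perturbation of the quadratic form over $\mathbb{RP}^2$ smooths the real nodes of the discriminant, if there are any. By Brusotti's theorem, the resulting ovals are arranged like those of a non-singular quartic.

A component of $Z_{\mathbb R}$ maps with connected fibers onto a subsurface $R\subset\mathbb{RP}^2$. Since $H-2E\equiv H \bmod 2$, this subsurface contains no one-sided loop. A quartic with a nest has exactly two ovals, so there are three possibilities.

- $R$ is an annulus with no oval in its interior. The component is an $S^2$-bundle over $S^1$.
- $R$ is a disc with no oval in its interior. The component is $S^3$.
- $R$ is a disc with one oval in its interior.

In the last case, take a center inside the inner oval and radii transversal to both ovals. The preimages of the radii are the pages of an open book. Each page has one boundary circle and a Morse function with one saddle and one maximum, so it is a Möbius band. Its fundamental group surjects onto that of the component. ∎

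### 3.2. Proof of Theorem 2.3.1 in genus 7

As a module over $Sp(2)\times Sp(2)$, the real half-spin representation of $\operatorname{Spin}(5,5)$ is the space of quaternionic $2\times2$ matrices $U$. The unit pure spinors form the double cover $P=Sp(2)$ of $\Sigma_{\mathbb R}=SO(5)$.

Let $X_{\mathbb R}$ be non-empty and orientable. Then no real $a\in A\smallsetminus0$ is tangent to $\Sigma$. Indeed, a real tangent hyperplane cuts out the Schubert divisor of a real Borel subgroup. This divisor contains a real Schubert variety of dimension 7 and degree 5. The six remaining equations would cut out on it a real 1-cycle of odd degree supported on $X$.

The dual variety of $\Sigma$ has codimension 5, so the real non-tangent forms constitute a connected set. One of them is $\operatorname{Re}U_{11}$. Its positive set is the preimage of a hemisphere under $Sp(2)\to S^7$, and is homotopy equivalent to $S^3$.

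Thus $K$ fibers over $S^6$ with fibers homotopy equivalent to $S^3$, and $H^8(K)=0$. Also $H^9(Sp(2))=0$. Lemma 2.2.1 gives $H_1(M)=0$, where $M$ consists of two copies of $X_{\mathbb R}$. By Proposition 3.1.2, $X_{\mathbb R}=S^3$.

For existence, let $A$ be spanned by the seven coordinates of the first column of $U$ other than $\operatorname{Re}U_{11}$. Then $M=\{U_{11}=\pm1\}$ is a pair of antipodal 3-spheres. ∎

### 3.3. Real hyperplane sections of the $G_2$-variety

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of the split form of $\mathfrak g_2$, identified with its dual. Write $\mathfrak k=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, where the first summand corresponds to a long root.

The double cover $P$ of $\Sigma_{\mathbb R}$ consists of the rays in the minimal nilpotent orbit. Projection to $\mathfrak k$ fibers $P$ over the orbit $S^2\times S^2$ of a non-compact long root $\beta$. This is the circle bundle associated with $\beta$, so it has degrees 1 and 3 over the two factors.

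After rescaling the two summands, $x=(u,v)\in\mathfrak k$ defines on $P$ the function $u\cdot n_1+v\cdot n_2$, where $(n_1,n_2)\in S^2\times S^2$. Up to sign and a common factor, the long roots take on $x$ the values $2i|u|$ and $i(|u|\pm|v|)$.

Let $D$ be the invariant sextic on $\mathfrak g$ given by the product of the squares of the three positive long roots. A tangent hyperplane $x$ commutes with a long root vector. Hence the section by $x$ is non-singular whenever $D(x)\neq0$.

**3.3.1. Lemma.** *The set $\{D<0\}$ deformation retracts onto*
$$\{(u,v)\in\mathfrak k\mid u\neq0,\ |u|\neq|v|\}.$$
*If $D(x)>0$, then $w^2\neq0$ on the real hyperplane section defined by $x$.*

*Proof.* By [RS], there is a deformation retraction of $\mathfrak g$ onto $\{x\mid[x_{\mathfrak k},x_{\mathfrak p}]=0\}$ that preserves the invariants. On such an element, the real and imaginary parts of the roots come from $x_{\mathfrak p}$ and $x_{\mathfrak k}$.

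Write the long roots as $\pm a,\pm b,\pm c$ with $a+b+c=0$, and assume $abc\neq0$. There are four cases up to ordering.

- If all three are imaginary, or if $a$ is imaginary and $b=-\bar c$, then $D<0$.
- If all three are real, or if $a$ is real and $b=\bar c$, then $D>0$.

Shrinking $x_{\mathfrak p}$ to zero in the first two cases, and $x_{\mathfrak k}$ in the last two, keeps $D$ non-zero. This proves the first claim. By Ehresmann's theorem, it also reduces the second to the case where $x$ lies in a split Cartan subalgebra.

In that case $x^\perp$ contains the nilradical of a real Borel subalgebra. It therefore contains the two-dimensional Schubert variety of $\Sigma$, which is a real cone over a twisted cubic and has odd degree. ∎

### 3.4. Proof of Theorem 2.3.1 in genus 10

Let $X$ be general, with $X_{\mathbb R}$ non-empty and orientable. Inside a non-singular hyperplane section given by $x\in A$, the locus $X_{\mathbb R}$ is dual to $w$. So $w^2=0$ on that section, and Lemma 3.3.1 gives $D\le0$ on $A$. The sextic $D|_A$ has simple roots, hence $D<0$ on $S(A)$.

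By the same lemma, $\{D<0\}$ has two components, homotopy equivalent to $S^2$ and $S^2\times S^2$. Both are simply connected. A homotopy of the loop $S(A)$ inside a component does not change $H^*(P,K)$. By Lemma 2.2.1, the homology of $X_{\mathbb R}$ thus depends only on the component.

The two components contain the non-zero elements of the pencils
$$A_s=\{(u,su)\mid u\in\mathbb R^2\subset\mathbb R^3\},\qquad 0<s<1\quad\text{and}\quad s>1 .$$
The equations of $A_s$ say that $n_1+sn_2$ is orthogonal to $\mathbb R^2$. For $s<1$ they define two antipodal graphs over the second sphere, each with $n_1$ confined to a hemisphere. The real locus is then a circle bundle of degree 3 over $S^2$, that is, $L(3,1)$. For $s>1$ the two factors exchange roles, and we obtain $S^3$.

So both manifolds occur, and every non-empty orientable $X_{\mathbb R}$ has the homology of one of them. Proposition 3.1.2 completes the proof. ∎

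## 4. Genus 9

### 4.1. Ruled surfaces over plane quartics [Mu3], [Il], [IR]

The *invariant* of a ruled surface is the least self-intersection of its sections. We use the following facts.

1. A ruled surface $S$ of invariant 3 over a non-singular plane quartic $\Gamma$ determines a non-singular prime Fano threefold $X_S$ of genus 9, as a Brill–Noether locus [Mu3, Theorem 9.1].
2. Each minimal section of $S$ determines a line on $X_S$ [Mu3, Proposition 9.4].
3. A general prime Fano threefold of genus 9 is $X_S$ for a unique $S$ ([Il], [IR]).
4. Among ruled surfaces of odd invariant over $\Gamma$, those of negative invariant have codimension at least 2. Those of invariant 1 form an irreducible divisor. Its general member has a unique minimal section, whose normal bundle is general of degree 1 [LN].

A general $X$ has no automorphisms [DM], and neither has a general $S$. So their real structures correspond, and a real deformation of $S$ that keeps the invariant equal to 3 gives a real deformation of $X_S$. Bundles on curves are unobstructed, so real paths can be put in general position with respect to the strata in (4).

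The part of $S_{\mathbb R}$ over an oval of $\Gamma$ is empty, a Klein bottle, or a torus. We call this the *label* of the oval, and write $e,k,t$ for the numbers of ovals with the three labels.

**4.1.1. Lemma.** *If the invariant of $S$ is odd, then $k$ is odd.*

*Proof.* Over $\mathbb R(\Gamma)$, the generic fiber has an equation $x^2+y^2=fz^2$. The sign of $f$ is constant along each oval, so $\operatorname{div}f=B+\bar B$ with $\deg B=0$.

Thus $S$ is birational over $\Gamma$ to $P(\mathcal O\oplus\mathcal O(B))$ with the real structure $\xi\mapsto f/\bar\xi$. This surface has even invariant. Its real components are principal circle bundles, so it has $k=0$.

The two surfaces are related by elementary transformations. One at a real point changes the parities of both $k$ and the invariant, while a conjugate pair changes neither. ∎

### 4.2. An upper bound

**4.2.1. Proposition.** *If $e=0$, then $(X_S)_{\mathbb R}$ is non-empty and non-orientable.*

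*Proof.* By Witt's theorem, the generic fiber of $S$ has a rational point. So $S=P(F)$ for a real vector bundle $F$. By Lemma 4.1.1, $\Gamma_{\mathbb R}\neq\varnothing$, and we may take $\deg F=1$.

Real bundles of given rank, degree and $w_1$ form a connected family [BHH]. The family of $F$ contains extensions of a real line bundle of degree 1 by $\mathcal O$, and these have invariant at most 1. A general path from $F$ therefore stays in invariant 3 until it reaches a general bundle $F_0$ of invariant 1.

Let $L\subset F_0$ be the maximal subbundle. It is real and has degree 0. Put $N=\operatorname{Hom}(L,F_0/L)$. For a general $p\in\Gamma_{\mathbb R}$,
$$\operatorname{Ext}^1\bigl(L(-p),F_0/L(-p)\bigr)=H^1(N(p))=0 .$$
Hence $L(-p)$ deforms to a real subsheaf of degree $-1$ in all nearby real bundles. In a bundle of invariant 3 such a subsheaf is a maximal subbundle. So some real deformation of $X_S$ contains a real line. ∎

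**4.2.2. Proposition.** *The threefolds $X_S$ with $e>0$ form at most nine deformation classes.*

*Proof.* By Lemma 4.1.1, for a quartic without a nest the triple $(e,k,t)$ is one of
$$(1,1,0),\ (2,1,0),\ (1,1,1),\ (3,1,0),\ (2,1,1),\ (1,1,2),\ (1,3,0).$$
For a nest it is $(1,1,0)$, and the empty label can be on either oval. This makes nine cases. We show that each gives a connected family (compare [We]).

By Klein's classification, real quartics with a given arrangement of ovals form a connected family. Non-nested ovals can be permuted arbitrarily: there are quartics with these symmetries, and $PGL(3,\mathbb R)$ is connected. So it suffices to join two surfaces with the same base and the same labels.

Reduce their structure groups to $SO(3)$ and compose the real structures with the fiberwise antipodal map. This gives two equivariant $SO(3)$-bundles that are isomorphic over $\Gamma_{\mathbb R}$. The obstruction to extending the isomorphism lies in
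$$H^2\bigl(\Gamma/\!\operatorname{conj},\,\Gamma_{\mathbb R};\,\pi_1SO(3)\bigr)=\mathbb Z/2 .$$
It can be cancelled by a full twist along an oval with the empty label. The real holomorphic structures on a fixed smooth bundle form an affine space, so the two surfaces are joined by a real path.

Since $e>0$, no surface on this path has a real section. In particular, none has a unique minimal section. By fact (4), a general such path stays in invariant 3. ∎

### 4.3. Examples near the Veronese surface

On the chart of $LG(3,6)$ formed by symmetric $3\times3$ matrices $T$, the linear forms are the combinations of $1$, $\det T$, and the entries of $T$ and $\operatorname{adj}T$.

**4.3.1. Proposition.** *Every manifold in row 9 of Table 1 occurs.*

*Proof.* The equations $\operatorname{tr}T=0$ and $\operatorname{tr}\operatorname{adj}T=-3$ define in the chart the sphere
$$S^4=\{\operatorname{tr}T=0,\ \operatorname{tr}T^2=6\}.$$
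Every real Lagrangian is orthogonally diagonalizable with eigenvalues in $\mathbb{RP}^1$. One checks that the only real solution outside the chart has eigenvalues $(\infty,\infty,\infty)$. It is excluded by any third equation that involves $\det T$.

On $S^4$ we have $\operatorname{adj}T=T^2-3I$. So for symmetric matrices $B,B'$ we may take as the third equation $\varphi=0$, where
$$\varphi=\det T-2+\varepsilon\operatorname{tr}\bigl(B(T^2-T-2I)\bigr)+\tfrac13\varepsilon^2\operatorname{tr}\bigl(B'(T+I)\bigr).$$

The function $\det T$ attains its maximum 2 on the Veronese surface $\{3vv^t-I\mid |v|=1\}=\mathbb{RP}^2$. Normal vectors at $v$ are traceless symmetric forms $N$ on $v^\perp$. In these coordinates,
$$\det T=2-\tfrac32|N|^2+O(|N|^3),\qquad T^2-T-2I=-3N+O(|N|^2).$$
For small $\varepsilon$, the set $\{\varphi\ge0\}$ therefore lies where $N=O(\varepsilon)$. Put $N=\varepsilon N'$, and let $B_v$ be the traceless part of $B|_{v^\perp}$. Then
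$$\varepsilon^{-2}\varphi=\psi(v)-\tfrac32|N'+B_v|^2+O(\varepsilon),\qquad \psi(v)=\tfrac32|B_v|^2+v^tB'v .$$
On unit vectors, $|B_v|^2$ equals $\frac12(v^tBv)^2$ plus a quadratic form. So $\psi$ can be any function $q^2+q'$, where $q$ and $q'$ are quadratic forms in $v=(x,y,z)$.

Suppose that $0$ is a regular value of $\psi$. Then $\{\varphi=0\}$ is the boundary of the normal disc bundle over $R=\{\psi\ge0\}$. Over a component of $R$ with non-empty boundary and first Betti number $b$, this bundle is an orientable 1-handlebody with boundary $\#_b(S^1\times S^2)$. For $\psi=1$ we get a regular level of $\det$, which is $SO(3)/(\mathbb Z/2)^2=S^3/Q_8$. The following choices, with $\delta>0$ small, finish the proof.

| $\psi$ | $R$ | $X_{\mathbb R}$ |
|---|---|---|
| $z^2-\frac12$ | disc | $S^3$ |
| $\frac12-z^2$ | Möbius band | $S^1\times S^2$ |
| $(z^2-\frac12)^2+x^2-\delta$ | $\mathbb{RP}^2$ minus two discs | $\#_2(S^1\times S^2)$ |
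| $1$ | $\mathbb{RP}^2$ | $S^3/Q_8$ |
| $(x^2-y^2)^2-1+\delta$ | two discs | $S^3\sqcup S^3$ |
| $(x^2-y^2)^2-x^2-y^2+\delta$ | three discs | $S^3\sqcup S^3\sqcup S^3$ |
| $(z^2-\frac12)^2-\delta$ | disc and Möbius band | $S^3\sqcup(S^1\times S^2)$ |

∎

### 4.4. Two classes of spheres

Identify the symplectic space $\mathbb R^6$ with $\mathbb C^3$, and view linear forms on $\Sigma$ as primitive 3-forms. The dual variety of $\Sigma$ is a quartic $\{\lambda=0\}\subset P^{13}$ whose singular locus has dimension 9. If $X$ is non-singular, so is the plane quartic $P(A)\cap\{\lambda=0\}$ [IR].

Let $\Omega_+$ and $\Omega_-$ be the sets of real forms with stabilizer $SU(3)$ and $SU(2,1)$. They contain the pencils
$$\operatorname{Re}(c\,dz_1dz_2dz_3)\quad\text{and}\quad\operatorname{Re}(c\,d\bar z_1dz_2dz_3),\qquad c\in\mathbb C^*,$$
respectively. They are disjoint unions of components of $\{\lambda\neq0\}$, and $\lambda$ has the same sign on both. Their closures therefore meet only at singular points of the quartic.

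We say that $A$ has *type $\pm$* if $P(A)\cap\Omega_\pm$ contains a one-sided loop. Each type is a deformation invariant of $X$.

**4.4.1. Proposition.** *The empty real locus occurs, and $S^3$ occurs in two different deformation classes.*

*Proof.* On the Lagrangian $g\mathbb R^3$, where $g\in U(3)$, the forms $dz_1dz_2dz_3$ and $d\bar z_1dz_2dz_3$ take the values $\det g$ and $\det g\cdot\sum_j\bar g_{1j}^2$.

Let $A$ be spanned by $\operatorname{Im}(dz_1dz_2dz_3)$ and the second pencil. Its real locus consists of the points of $SU(3)/SO(3)$ whose first row is isotropic. Unit isotropic vectors form a free $SO(3)$-orbit, so this locus is $SU(2)=S^3$. This example has type $-$.

If $A$ contains the first pencil, it has type $+$ and its real locus is empty. Join it by a general path to a net with non-empty real locus. At the first wall, $X$ acquires one real node, which must be solitary. Just beyond this wall, $X_{\mathbb R}=S^3$.

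On the wall, $P(A)$ avoids the singular locus of the quartic, so the closures of $\Omega_+$ and $\Omega_-$ meet it in disjoint compact sets. Two one-sided loops in $\mathbb{RP}^2$ always intersect. Since the nets just before the wall have type $+$, those just beyond it do not have type $-$. ∎

### 4.5. Proof of Theorem 2.3.2, and of Theorem 2.3.1 in genus 9

By Propositions 4.2.1 and 4.2.2, there are at most nine classes with orientable or empty real locus. Propositions 4.3.1 and 4.4.1 exhibit nine different ones. ∎

## 5. Genus 8 and cubic threefolds

### 5.1. The Pfaffian cubic [Ku], [Be], [Dr]

Now $A\subset\Lambda^2V^*$, where $\dim V=6$. The threefold $X$ is non-singular if and only if the cubic $Y=\{\operatorname{Pf}=0\}\subset P(A)$ is non-singular. In that case the sequence
$$0\to V\otimes\mathcal O_{P^4}(-2)\to V^*\otimes\mathcal O_{P^4}(-1)\to E\to0$$
defines a stable rank 2 bundle $E$ on $Y$ with $c_1=0$ and $c_2=2$. Every such bundle has a skew resolution of this form, and determines $X$.

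Let $F$ be the surface of lines on $Y$, and $h$ the hyperplane class. Let $J$ be the translate of the intermediate Jacobian that parametrizes 1-cycles of degree 2. Let $\mathcal M$ be the moduli space of semistable sheaves with the same rank and Chern classes as $E$.

**5.1.1. Theorem** ([Dr], [Be]). *The map $c_2:\mathcal M\to J$ is the blow-up of the surface $h^2-F$. The vector bundles form the complement of two divisors, $\Delta_1$ and $\Delta_2$, and this complement is identified with $J\smallsetminus(F+F)$.*

1. *The divisor $\Delta_2$ is the bijective image of $\operatorname{Sym}^2F$ under $\{l,l'\}\mapsto I_l\oplus I_{l'}$.*
2. *The divisor $\Delta_1$ is the exceptional divisor. The set $\Delta_1\smallsetminus\Delta_2$ parametrizes the non-singular conics $C\subset Y$, through the sheaves $E_C=\ker(\mathcal O_Y^2\twoheadrightarrow L)$, where $L$ is the line bundle of degree 1 on $C$.* ∎

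We call a sheaf on a real cubic *quaternionic* if $\operatorname{conj}$ has an antilinear lift to it with square $-1$. Since $V^*=H^0(E(1))$, the threefold $X$ is quaternionic exactly when $E$ is. Then $V=\mathbb H^3$, the space $A$ consists of quaternionic Hermitian forms, and $\operatorname{Pf}$ is their determinant.

### 5.2. Orientability and homology

Let $\tilde Y\subset S(A)=S^4$ be the double cover of $Y_{\mathbb R}$.

**5.2.1. Proposition.** *In the split case, $X_{\mathbb R}$ is non-orientable. In the quaternionic case it is orientable and, if it is non-empty,*
$$H_1(X_{\mathbb R})\oplus H_1(X_{\mathbb R})\cong H_1(\tilde Y).$$

*Proof.* In the split case, a real $G(2,5)\subset G(2,6)$ cuts out on $X$ a real 1-cycle of degree 5. In the quaternionic case, $w=0$ on $\mathbb{HP}^2$.

Assume that $X_{\mathbb R}\neq\varnothing$. Then $A$ contains no definite form. Since $Y$ is non-singular, it contains no non-zero semidefinite form either. So the eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ satisfy $\lambda_1>0>\lambda_3$ on $S^4$. The hypersurface $\tilde Y=\{\lambda_2=0\}$ divides $S^4$ into the antipodal halves $W=\{\lambda_2\ge0\}$ and $-W$.

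Apply Lemma 2.2.1 with $P=\mathbb{HP}^2$. The fibers of $K\to S^4$ are homotopy equivalent to $\mathbb{HP}^1$ over $\{\lambda_2\ge\eta\}$ and are contractible elsewhere. The Leray spectral sequence and Alexander duality give
$$H_1(X_{\mathbb R})\cong H^6(K)\cong H^2(W)\cong H_1(-W).$$
Finally, $H_1(\tilde Y)\cong H_1(W)\oplus H_1(-W)$ by the Mayer–Vietoris sequence. ∎

### 5.3. Real cubics with a line [Kr1], [Kr2], [Kr3], [FK]

Non-singular real cubic threefolds form nine deformation classes:

- the classes $C^k$, $0\le k\le5$, with $Y_{\mathbb R}=\mathbb{RP}^3\#_k(S^1\times S^2)$;
- a second class $C^3_I$ with $k=3$;
- a class with $Y_{\mathbb R}=\mathbb{RP}^3\sqcup S^3$;
- the *exotic* class.

In every class, $F_{\mathbb R}$ has a component of negative Euler characteristic. It also has a unique component $N(Y)$ of odd Euler characteristic.

**5.3.1. Theorem** ([FK, §§2, 4, 5]). *For each class of cubics, the pairs $(Y,l)$ with $l\in N(Y)$ form one deformation class. If $l$ is a general real line outside $N(Y)$, then every real conic residual to $l$ has real points.* ∎

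Call a real conic *empty* if it is non-singular and has no real points. This condition is open, so the line residual to an empty conic lies in $N(Y)$.

**5.3.2. Lemma.** *Let $l\in N(Y)$.*

1. *If $Y$ is not exotic, then $(Y_{\mathbb R},l_{\mathbb R})$ is $(\mathbb{RP}^3,\mathbb{RP}^1)\#_k(S^1\times S^2)$ or $(\mathbb{RP}^3,\mathbb{RP}^1)\sqcup S^3$.*
2. *If $Y$ is exotic, then $Y_{\mathbb R}=SO(3)/D_4$, where $D_4$ is dihedral of order 8, and $\tilde Y=S^3/Q_8$. The line $l_{\mathbb R}$ is a fiber of multiplicity 2 of a Seifert fibration over $S^2(2,2,4)$.*

*Proof.* By Theorem 5.3.1, one example in each class suffices.

(1) If $Y_{\mathbb R}$ is disconnected, project from a point inside the sphere. This identifies the other component with $\mathbb{RP}^3$ and takes lines to lines. Letting the sphere vanish at a solitary node gives the claim for $C^0$.

The classes $C^{k-1}$ and $C^k$ are adjacent through a node of signature $(3,1)$, and so are $C^2$ and $C^3_I$. On such a nodal cubic, the odd component of $F_{\mathbb R}$ is smooth and consists of lines that avoid the node [FK, §§7–8]. Crossing the wall therefore attaches a handle away from $l$.

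(2) Consider Cartan's cubic $\det T=0$ in the space of traceless symmetric $3\times3$ matrices. Its singular points have rank 1, so none of them is real. Its real points have eigenvalues proportional to $(1,0,-1)$. They form the orbit $SO(3)/D_4$, whose double cover is $SO(3)/(\mathbb Z/2)^2$.

On the plane of matrices
$$\begin{pmatrix}\tau&0&s_1\\0&\tau&s_2\\s_1&s_2&-2\tau\end{pmatrix}$$
the cubic equals $-\tau(2\tau^2+s_1^2+s_2^2)$. So the line $l=\{\tau=0\}$ is residual to an empty conic. Perturb the cubic to a non-singular one that has the same plane section. Its real locus has fundamental group of order 16, so it is exotic, and $l\in N(Y)$.

Rotations about the third axis give a Seifert fibration over $S^2/D_4=S^2(2,2,4)$. The line $l_{\mathbb R}$ is an orbit with stabilizer of order 2. ∎

**5.3.3. Lemma.** *On a general real cubic $Y$ in any class, the non-real lines that meet their conjugates form a set of dimension 3. In particular, $Y$ contains an empty conic.*

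*Proof.* Let $\pi:\mathcal L\to Y$ be the universal line. The circle bundle over a component of $F_{\mathbb R}$ of negative Euler characteristic is aspherical. By Lemma 5.3.2 it cannot cover a component of $Y_{\mathbb R}$. So $\pi$ has a real critical point.

For general $Y$, the map $\pi$ is finite and its critical locus is the ruled surface over the non-singular curve of lines of the second type [Hu]. At a general real critical point, $\pi$ therefore has the form $(x,y,t)\mapsto(x,y,t^r)$ with $r\ge2$. Hence an open subset of $Y_{\mathbb R}$ is covered by non-real lines. Each of these lines has exactly one real point, which proves the first claim.

A general such line and its conjugate form a singular fiber of the conic bundle defined by their residual line. The nearby fibers on one side of the discriminant are empty conics. ∎

## 6. Degeneration to an empty conic

### 6.1. The boundary of a quaternionic chamber

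Let $X$ be a general quaternionic threefold with $X_{\mathbb R}\neq\varnothing$. Let $\mathcal U$ be the component of $\mathcal M_{\mathbb R}\smallsetminus(\Delta_1\cup\Delta_2)$ that contains $E$. The points of $\mathcal U$ give real deformations of $X$.

**6.1.1. Lemma.** *The class $c_2(E)$ lies in the component of $J_{\mathbb R}$ that contains the classes $m+\bar m$, $m\in F$.*

*Proof.* Choose a real point $U\subset V$ of $X$ that lies on no line. Then the $2\times4$ matrix $(V/U)\otimes\mathcal O(-1)\to U^*\otimes\mathcal O$ is 1-generic. Its cokernel is a line bundle $L$ on a rational normal quartic $R\cong P(U)$ contained in $Y$ (cf. [IM]). The resolution of $E$ gives an exact sequence
$$0\to U\otimes\mathcal O_Y(-1)\to(V/U)^*\otimes\mathcal O_Y\to E(1)\to L\to0 .$$
Hence $c_2(E)=2h^2-[R]$.

Since $U$ is quaternionic, $\operatorname{conj}$ acts on $R$ as the antipodal map. Since $Y$ is simply connected, an equivariant homotopy collapses the equator of $R$ to a real point. The cycle $R$ then becomes $\sigma-\operatorname{conj}_*\sigma$, where the sphere $\sigma$ is homologous to $2m$.

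As oriented cycles, $\bar m=-\operatorname{conj}_*m$. So $R-2(m+\bar m)$ bounds a chain of the form $G-\operatorname{conj}_*G$. Integration over this chain is a real vector in the Lie algebra of the intermediate Jacobian. Thus $R-2(m+\bar m)$ lies in the real identity component.

Finally, a triangle $m_1+m_2+m_3=h^2$ gives $2h^2=\sum(m_i+\bar m_i)$. The claim follows because $F$ is connected. ∎

**6.1.2. Proposition.** *The closure of $\mathcal U$ contains a point $E_C$ with $C$ an empty conic.*

*Proof.* The classes of semistable quaternionic sheaves form a closed subset of $\mathcal M_{\mathbb R}$. Indeed, they form the image under the GIT quotient map of the real points of a quaternionic form of the semistable Quot scheme, and such images are closed [RS].

This subset does not contain the class of $I_l\oplus I_{l'}$ for distinct real lines $l,l'$. A sheaf in that class has an invariant subsheaf of rank 1, which cannot be quaternionic at a real point. Similarly, if $E_C$ is quaternionic, then so is the line bundle $E_C^{**}/E_C$ on $C$, and $C$ is empty.

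By Lemma 6.1.1, the 5-torus in $J_{\mathbb R}$ that contains $\mathcal U$ meets $F+F$ in dimension 4. So the frontier of $\mathcal U$ in $J_{\mathbb R}$ has dimension 4. A general frontier point corresponds to a real unordered pair of skew lines. By the preceding paragraph, it is a pair $\{m,\bar m\}$.

We next look at how $\Delta_1$ and $\Delta_2$ meet. By the tangent bundle theorem [CG], the tangent plane to $F$ at $l$ is the 2-plane in $\mathbb C^5$ defined by $l$. So the addition map $\operatorname{Sym}^2F\to J$ has rank 4 at skew pairs and rank 3 at distinct incident pairs. It maps the divisor of incident pairs onto the surface $h^2-F$. At a general incident pair, its derivative transverse to this divisor is therefore not tangent to $h^2-F$. It follows that $\Delta_2$ is non-singular there and transversal to $\Delta_1$.

Remove from $F$ the real lines and a suitable further subset of real dimension at most 2. We obtain a connected 4-manifold $F'$ with the following properties.

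- The map $m\mapsto I_m\oplus I_{\bar m}$ is a local diffeomorphism from $F'$ to the smooth part of $(\Delta_2)_{\mathbb R}$.
- The preimage of $\Delta_1$ is the hypersurface $\{m\cap\bar m\neq\varnothing\}$, along which the two divisors are transversal.

By Lemma 5.3.3 this hypersurface is non-empty. Some component of its complement maps into the closure of $\mathcal U$, so the closure contains a transversal point of $\Delta_1\cap\Delta_2$. Near this point, $\mathcal U$ contains one of the four quadrants. Its closure therefore meets $\Delta_1\smallsetminus\Delta_2$. ∎

### 6.2. The two Dehn fillings

As the cubic varies, the spaces $\mathcal M$ and the divisors $\Delta_1$ form smooth families. Transversality below refers to their total spaces.

**6.2.1. Proposition.** *Let $C$ be an empty conic on a non-singular real cubic $Y$, and let $l$ be its residual line. For small real $\varepsilon\neq0$ there are quaternionic threefolds $X_\varepsilon$ with the following properties.*

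1. *The pairs $(Y_\varepsilon,E_\varepsilon)$ form an arc that crosses $\Delta_1$ transversally at $(Y,E_C)$.*
2. *For $\pm\varepsilon>0$, the real locus of $X_\varepsilon$ is the Dehn filling of the exterior of $l_{\mathbb R}\subset Y_{\mathbb R}$ along a slope $\mu_\pm$. The classes $\mu_+,\mu_-$ form a basis of the homology of the boundary torus, and $\mu_++\mu_-$ is the meridian of $l_{\mathbb R}$.*

*Proof.* Choose coordinates $u,v\in\mathbb R$ and $q\in\operatorname{Im}\mathbb H$ such that $C=\{u=v=|q|^2=0\}$. Define $X_\varepsilon$ by the Hermitian matrix
$$\Phi_\varepsilon=\Phi_0+\varepsilon\Psi=\begin{pmatrix}\varepsilon a&u+\varepsilon p_1&v+\varepsilon p_2\\u-\varepsilon p_1&\varepsilon b&q\\v-\varepsilon p_2&-q&\varepsilon c\end{pmatrix}.$$
Here $a=a(q)$, $b$ and $c$ are real linear forms, and $p_1,p_2$ are linear forms with values in $\operatorname{Im}\mathbb H$. We have $\det\Phi_\varepsilon=\varepsilon f+O(\varepsilon^2)$, where
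$$f=-a|q|^2-bv^2-cu^2+2v\operatorname{Re}(p_1q)-2u\operatorname{Re}(p_2q).$$
Every cubic form vanishing on $C$ can be written in this way, so we may take $Y=\{f=0\}$. Then $a\neq0$ and $l=\{u=v=a=0\}$. The cubics $Y_\varepsilon=\{\varepsilon^{-1}\det\Phi_\varepsilon=0\}$ are non-singular for small $\varepsilon$.

The kernel of $\Phi_0$ is generated by $\kappa=(q,v,-u)^t$, and direct computation gives
$$\operatorname{adj}\Phi_0=-\kappa\kappa^*,\qquad \kappa^*\Psi\kappa=-f .$$

*The limit sheaf.* View $\Phi_\varepsilon$ as a complex skew $6\times6$ matrix. Let $\mathcal E$ be its cokernel on the total space of the $Y_\varepsilon$, twisted as in 5.1 and taken modulo $\varepsilon$-torsion. Away from $C\times\{0\}$ this is a vector bundle, and $\kappa$ trivializes it over $Y\smallsetminus C$.

At a point of $C$, the matrix $\Phi_0$ has rank 2. Split off a non-degenerate $2\times2$ block. One complex column of $\kappa$ is non-zero at this point. Using it as the first basis vector, we bring the remaining block to the form
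$$\begin{pmatrix}0&\varepsilon\nu^t\\-\varepsilon\nu&[z]\end{pmatrix},$$
where $[z]$ is the skew matrix of a vector $z=(z_1,z_2,z_3)$. At $\varepsilon=0$, the $z_i$ generate the same ideal as the entries of $\kappa\kappa^*$, which is the ideal of $C$.

The equation of $Y_\varepsilon$ is $\nu\cdot z=0$. Since $Y$ is non-singular, $\nu\neq0$, and we may assume $\nu=(0,0,1)$. Then locally
$$\mathcal E\cong\mathcal O^3/(\varepsilon,z_1,z_2).$$
So the fiber at $\varepsilon=0$ is locally $\mathcal O\oplus I_C$, and its double dual is $\mathcal O_Y^2$. Its Hilbert polynomial identifies it with $E_C$.

The Fitting ideal of the non-free locus contains $\varepsilon$. For a first-order deformation tangent to $\Delta_1$, this ideal would define a flat deformation of $C$. This proves (1).

*The real locus away from one point.* At $\varepsilon=0$, the equations on $[h_0:h_1:h_2]\in\mathbb{HP}^2$ are
$$\operatorname{Re}(\bar h_0h_1)=\operatorname{Re}(\bar h_0h_2)=0,\qquad \operatorname{Im}(h_2\bar h_1)=0 .$$
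Their solutions are $o=[1:0:0]$ and the points $[\kappa(\xi)]$, where $\xi=[u:v:q]\in\mathbb{RP}^4$ and $(u,v)\neq0$.

At $[\kappa(\xi)]$ the five equations have rank 4, since $\Phi_0(\xi')\kappa(\xi)=0$ only for $\xi'=\xi$. Solve four of them by the implicit function theorem. The fifth, divided by $\varepsilon$, becomes $\kappa^*\Psi\kappa+O(\varepsilon)=0$. So outside any fixed neighborhood of $o$, the real locus of $X_\varepsilon$ converges smoothly to
$$\{f=0,\ (u,v)\neq0\}=Y_{\mathbb R}\smallsetminus l_{\mathbb R}.$$

*The real locus near $o$.* Put $h_0=1$. The first two equations determine $\operatorname{Re}h_1$ and $\operatorname{Re}h_2$ as functions divisible by $\varepsilon$. In terms of $x=\operatorname{Im}h_1$ and $y=\operatorname{Im}h_2$, the other three read
$$x\times y=\varepsilon\,\gamma(x,y,\varepsilon),\qquad \gamma(0)=a/2\neq0 .$$
Choose a smooth family of rotations taking $\gamma$ to $|\gamma|e_3$. Apply it to $x$ and $y$, and divide both by $|\gamma|^{1/2}$. In these new local coordinates the equations are $x\times y=\varepsilon e_3$. For $\varepsilon\neq0$ they say that $x,y\in\mathbb R^2$ and $\det(x,y)=\varepsilon$.

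Write $\det(x,y)=|\zeta_1|^2-|\zeta_2|^2$, where $\zeta_1,\zeta_2\in\mathbb C$ are the conformal and anticonformal parts of the matrix $(x,y)$. In a small ball, the level $\varepsilon$ is a solid torus. Its meridian is the $\zeta_2$-circle for $\varepsilon>0$ and the $\zeta_1$-circle for $\varepsilon<0$. The punctured level $0$ is the end of $Y_{\mathbb R}\smallsetminus l_{\mathbb R}$.

Along a small meridian of $l_{\mathbb R}$ we have $(h_1,h_2)=(vq^{-1},-uq^{-1})$, with $q$ nearly constant and $(u,v)$ making one turn. So each of $\zeta_1$ and $\zeta_2$ makes one turn. This proves (2). ∎

### 6.3. Proof of Theorem 2.3.1 in genus 8

By Propositions 5.2.1, 6.1.2 and 6.2.1, a non-empty orientable $X_{\mathbb R}$ is one of the two fillings of the exterior of a line $l\in N(Y)$. By Lemma 5.3.3, both fillings are realized for every class of cubics. It remains to identify them.

Suppose that $Y$ is not exotic. By Lemma 5.3.2, $X_{\mathbb R}$ is $L\#_k(S^1\times S^2)$ or $L\sqcup S^3$, where $L$ is a union of two solid tori. The cover $\tilde Y\to Y_{\mathbb R}$ is non-trivial over $l_{\mathbb R}$, so $H_1(\tilde Y)$ is $\mathbb Z^{2k}$ or $0$, respectively. Proposition 5.2.1 gives $H_1(L)=0$, hence $L=S^3$. We obtain $\#_k(S^1\times S^2)$ for $0\le k\le5$, and $S^3\sqcup S^3$.

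Suppose that $Y$ is exotic. Then $H_1(\tilde Y)=(\mathbb Z/2)^2$, so both fillings have $H_1=\mathbb Z/2$. The exterior of $l_{\mathbb R}$ is Seifert fibered over $D^2(2,4)$. Let $\phi=\alpha\mu_++\beta\mu_-$ be its regular fiber.

The order of $H_1$ of a filling is the absolute value of a linear function of the slope. This order is:

- 2 for $\mu_+$ and for $\mu_-$;
- 4 for $\mu_++\mu_-$, which gives $Y_{\mathbb R}$;
- 8 for $\phi$, which gives a connected sum of lens spaces of orders 2 and 4.

Hence $|\alpha+\beta|=4$. Since $l_{\mathbb R}$ has multiplicity 2, we also have $|\alpha-\beta|=2$. So $\{|\alpha|,|\beta|\}=\{1,3\}$, and the two fillings add a fiber of multiplicity 1 and 3.

The first filling is a lens space with $H_1=\mathbb Z/2$, that is, $\mathbb{RP}^3$. The second is a Seifert manifold over $S^2(2,3,4)$ with $H_1=\mathbb Z/2$, that is, $S^3/O^*$. ∎

## 7. Concluding remarks

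### 7.1. The exotic cubic

In [FK] the real locus of the exotic cubic is listed as a Seifert manifold with multiplicities $2,4,6$. Cartan's cubic in Lemma 5.3.2 shows that the multiplicities are $2,2,4$. The statements that we quote from [FK] do not depend on this identification.

### 7.2. What remains open

We have not classified the non-orientable real loci of these four families. In genus 7, 8 and 10 we have also not determined how many deformation classes correspond to each manifold of Table 1.
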